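# Positive product formulas for Heckman–Opdam functions of type BC beyond the bound |l| ≤ 1/q

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $q\ge2$ and let $C_q=\{t\in\mathbb R^q: t_1\ge\dots\ge t_q\ge0\}$. In the normalization of Voit [V], put
$$\varphi_\nu(t)=F_{BC_q}(\nu,k;t),\qquad k=(p-q-l,\ \tfrac12+l,\ 1),\qquad \nu\in\mathbb C^q,\ l\in\mathbb R .$$
A *positive product formula* is a family of positive measures $\mu_{s,t}$ on $C_q$ such that
$$\varphi_\nu(s)\varphi_\nu(t)=\int\varphi_\nu\,d\mu_{s,t}\qquad(s,t\in C_q,\ \nu\in\mathbb C^q).\tag{1}$$

**Previous results.** For $l=0$ and integers $p\ge q$, the $\varphi_\nu$ are spherical functions of $U(p,q)$, and (1) is classical. The same holds for the few isolated multiplicities belonging to complex groups. Rösler [R2] proved (1) for $l=0$ and real $p>2q-1$. Voit [V] found a signed product formula for $p\ge 2q-1$ and all real $l$, and proved that it is positive for
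$$|l|\le 1/q .$$
He expected the true range to be larger and to depend on $p$. To my knowledge his range has not been enlarged for any $q\ge2$. Later work includes a compact analogue [RV], estimates for these functions [NP], and a positive Laplace representation for all nonnegative multiplicities [MS]. These results do not give (1).

**New results.** Call $p$ *admissible* if $p\in\{q,q+1,\dots,2q-1\}\cup(2q-1,\infty)$.

**Theorem 1.** *Let $p$ be admissible, and suppose that one of the following holds:*

* (a) $|l|\le\frac12$;
* (b) $q=2$ *and* $|l|\le1$;
* (c) $l^2<\dfrac{2p}{q}-2-\sqrt2$.

*Then (1) holds with compactly supported probability measures $\mu_{s,t}$. They have the same null sets as the measures for $l=0$, and $\delta_s*\delta_t=\mu_{s,t}$ defines a commutative hypergroup on $C_q$.*

*Conversely, if $|l|>p-q+1$, there is no positive product formula.*

This strictly enlarges Voit's range for every $q\ge2$ and every $p\ge2q-1$. It also covers the integers $q\le p<2q-1$. In particular:

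* The range in (a) does not shrink with the rank. It contains $l=-\frac12$, which is the reduced root system $B_q$.
* By (c), **every** real $l$ has a positive product formula as soon as $p\ge q(2+l^2/2)$. For example, for $q=3$ and $p=30$ we obtain $|l|\le4$ in place of $|l|\le\frac13$.
* For $p=q=2$, a positive product formula exists **if and only if** $|l|\le1$.

For general $(p,q)$ a gap remains between the sufficient conditions and the necessary one. I do not determine the exact range there.

The bound $1/q$ is the limit of pointwise positivity of Voit's integrand, so we have to exploit cancellation. For (a) and (b) we sum over the $2^q$ solutions of a matrix Riccati equation and recognize a mixed determinant. For (c) we construct vector fields tangent to the fibres of integration, and use them to bound the conditional variance of the phase.

Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Expressions such as $\cosh s$ denote diagonal matrices. We put $\alpha=p-q$.

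## 2. The signed product formula

### 2.1. Two known facts

Put $\rho=\alpha+l+1$ and $f_\nu(x)={}_2F_1\big(\frac{\rho+\nu}2,\frac{\rho-\nu}2;\alpha+1;-x\big)$. Shimeno's extension [S] of the Berezin–Karpelevich formula states that, with $x_j=\sinh^2t_j$,
$$\varphi_\nu(t)=\Big(\prod_{n=1}^{q-1}4^n\,n!\,(\alpha+1)_n\Big)\frac{\det\big(f_{\nu_j}(x_k)\big)}{\prod_{j<k}(\nu_j^2-\nu_k^2)(x_j-x_k)} .\tag{2}$$
The constant is fixed by $\varphi_\nu(0)=1$, and the case $\alpha=0$ follows by continuity.

If $l\ge0$, then $f_{\rho+2n}$ is a polynomial of degree $n$. So the span of the $\varphi_\nu$ contains all symmetric polynomials in $x$. If $l<0$, Euler's transformation shows that it contains all such polynomials multiplied by $\prod_j(1+x_j)^{-l}$.

It follows that a compactly supported complex measure on $C_q$ is determined by its integrals against the $\varphi_\nu$. A positive measure with the same integrals is also compactly supported, since the corresponding moments of $\sum x_j$ grow at most exponentially. It is therefore the same measure. We refer to these facts as *uniqueness*.

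Next we define a probability measure $m_p$ on $\{w\in\mathbb C^{q\times q}:\|w\|\le1\}$. For integers $p\ge q$, it is the law of the upper left $q\times q$ corner of a Haar unitary in $U(p)$. For real $p>2q-1$, it has density proportional to $\det(1-w^*w)^{p-2q}$. In both cases [R1, §3],
$$\int e^{2\operatorname{Re}\operatorname{tr}(a^*w)}\,dm_p(w)=\sum_{\mathbf n}\frac{Z_{\mathbf n}(a^*a)}{|\mathbf n|!\,\prod_{j=1}^q(p-j+1)_{n_j}} .$$
Here $\mathbf n$ runs over partitions with at most $q$ parts, and the spherical polynomials $Z_{\mathbf n}$ do not depend on $p$. Comparing Taylor coefficients gives:

**(M)** *The $m_p$-integral of a polynomial in the entries of $w,\bar w$ is given, for all admissible $p$, by one rational function of $p$ without poles in $\operatorname{Re}p>q-1$.*

### 2.2. The formula

Let $\mathbb P=dv\otimes m_p$, where $dv$ is normalized Haar measure on $U(q)$. For $s,t\in C_q$ put
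$$D=\cosh s\;v\cosh t+\sinh s\;w\sinh t,\qquad M=\tanh s\;w\tanh t\;v^*,\qquad N=1+M .$$
Then $D=\cosh s\;Nv\cosh t$ and $\|M\|\le\tanh s_1\tanh t_1<1$. With $Y=\sinh s\;v\cosh t+\cosh s\;w\sinh t$ we have
$$D^*D-1=Y^*Y+\sinh t\,(1-w^*w)\sinh t\ \ge0 .\tag{3}$$
Define $u\in C_q$ by letting $\cosh u_1,\dots,\cosh u_q$ be the singular values of $D$. Using the principal matrix logarithm, put
$$\theta=\operatorname{Im}\operatorname{tr}\log N,\qquad(\det N)^l=\exp(l\operatorname{tr}\log N).$$

**Proposition 2.** *For admissible $p$ and real $l$,*
$$\varphi_\nu(s)\varphi_\nu(t)=\int\varphi_\nu(u)\,(\det N)^l\,d\mathbb P.\tag{4}$$

*Proof.* For $p>2q-1$, and with $v$ running over $SU(q)$, this is [V, Theorem 3.2] divided by $\prod_j(\cosh s_j\cosh t_j)^l$. We may replace $SU(q)$ by $U(q)$, because $u$, $N$ and $m_p$ are invariant under $(v,w)\mapsto(zv,zw)$ for $|z|=1$.

It remains to treat the integers $q\le p\le 2q-1$. By (2), $\varphi_\nu(u)=\Phi_p(D^*D-1)$, where $\Phi_p(X)$ is jointly holomorphic for $\operatorname{Re}p>q-1$ and matrices $X$ with no eigenvalue in $(-\infty,-1]$. So both sides of (4) are real analytic in $(s,t)\in\mathbb R^{2q}$.

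The Taylor coefficients of the integrand at $s=t=0$ are polynomials in the entries of $v,\bar v,w,\bar w$, with coefficients holomorphic in $p$. By (M), the Taylor coefficients of both sides of (4) are restrictions of holomorphic functions on $\operatorname{Re}p>q-1$. They agree for $p>2q-1$, hence for all admissible $p$. ∎

Let $\mu^l_{s,t}$ be the image of $(\det N)^l\,d\mathbb P$ under $u$. Its total mass is $1$, since $(\det N)^l$ is holomorphic in $w$ and $m_p$ is invariant under $w\mapsto zw$ for $|z|=1$.

The modulus
$$|\det N|=\prod_j\frac{\cosh u_j}{\cosh s_j\cosh t_j}=:\Delta(u)$$
depends only on $u$. Entrywise conjugation of $(v,w)$ preserves $\mathbb P$ and $u$, and changes the sign of $\theta$. Therefore
$$\mu^l_{s,t}(\chi)=\int\chi(u)\,\Delta(u)^l\cos(l\theta)\,d\mathbb P .$$

### 2.3. Reduction to an inequality

Under each of (a), (b), (c) we shall prove:

**(P)** *For all $s,t$ there is $c>0$ such that $\int\chi(u)\cos(l\theta)\,d\mathbb P\ge c\int\chi(u)\,d\mathbb P$ for all continuous $\chi\ge0$.*

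This implies the first part of Theorem 1. Indeed, (P) gives
$$c\,\Delta^l\mu^0_{s,t}\le\mu^l_{s,t}\le\Delta^l\mu^0_{s,t},$$
so $\mu^l_{s,t}$ is a probability measure equivalent to $\mu^0_{s,t}$.

We check the hypergroup axioms. The measure $\mu^l_{s,t}$ is weakly continuous in $(s,t)$. Its support $u(U(q)\times\operatorname{supp}m_p)$ is compact and depends continuously on $(s,t)$. Commutativity, associativity and $\mu^l_{s,0}=\delta_s$ follow from (4) and uniqueness.

Finally, $0$ lies in the support if and only if $s=t$, so the involution is the identity. To see this, note that by (3), $u=0$ forces $\tanh s\;v=-w\tanh t$ and then $v^*\tanh^2s\;v=\tanh^2t$, whence $s=t$. Conversely, if $s=t$, then $v=1$, $w=-1$ gives $u=0$.

## 3. Proof of (P) in cases (a) and (b)

For $S\subset\{1,\dots,q\}$, let $A_S$ denote the corresponding principal submatrix of $A$. The following lemma is a form of the stability of mixed determinants, due to Borcea and Brändén [BB].

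**Lemma 3.** *If $A+A^*$ and $B+B^*$ are positive definite, then $\sum_S\det A_S\det B_{S^c}\ne0$.*

*Proof.* For some $\delta>0$, the polynomial $P(z)=\det(A+\operatorname{diag}z)\det(B+\operatorname{diag}z)$ has no zero with all $\operatorname{Re}z_j>-\delta$. By the Gauss–Lucas and Hurwitz theorems, a partial derivative of a polynomial with this property either has the same property or vanishes identically. The polynomial $\partial_1\cdots\partial_qP$ contains the term $2^qz_1\cdots z_q$, so it does not vanish at $0$. Its value there is the stated sum. ∎

Let $\lambda_1,\dots,\lambda_q$ be distinct complex numbers with arguments $\phi_j\in(0,\pi/2)$. Put $\lambda_j^S=\lambda_j$ for $j\in S$, and $\lambda_j^S=\bar\lambda_j$ otherwise. Define
$$J(S)=\prod_{j,k=1}^q\big|\lambda_j^S-\overline{\lambda_k^S}\big|,\qquad\theta(S)=\sum_j\arg\lambda_j^S,\qquad g(l)=\frac{\sum_SJ(S)^{-1}e^{il\theta(S)}}{\sum_SJ(S)^{-1}} .$$
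The symmetry $S\leftrightarrow S^c$ shows that the entire function $g$ is even and real on $\mathbb R$.

**Lemma 4.** *There is $c_q>0$, depending only on $q$, such that $g(l)\ge c_q$ for $-\frac12\le l\le\frac12$. If $q=2$, then $g(l)\ge\cos\phi_1\cos\phi_2$ for $-1\le l\le1$.*

*Proof.* For $q=2$, put $\eta=|\lambda_1-\lambda_2|^2/|\lambda_1-\bar\lambda_2|^2<1$. Then
$$g(l)=\cos l\phi_1\cos l\phi_2+\frac{1-\eta}{1+\eta}\,\sin l\phi_1\sin l\phi_2 ,$$
which proves the second statement.

For the first statement, we show that $g$ has no zero in the strip $|\operatorname{Re}l|<\frac12+\frac14 6^{-q}$. Let $l=l_1+il_2$ lie in this strip. Since $g$ is even, we may assume $l_1\ge0$.

Let $K$ be the matrix with entries $K_{jk}=i/(\lambda_j-\bar\lambda_k)$. By Cauchy's determinant formula, $K$ is invertible and
$$\det K_S\det K_{S^c}=J(S)^{-1}\prod_{j<k}|\lambda_j-\lambda_k|^2.\tag{5}$$

For $z$ in the upper half-plane, put $\zeta=\sqrt{-z}$ and $\zeta_j=\sqrt{-\lambda_j}$, with positive real parts. Define
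$$\mathcal B(z)=\prod_j\frac{(\zeta-\zeta_j)(\zeta-\bar\zeta_j)}{(\zeta+\zeta_j)(\zeta+\bar\zeta_j)},\qquad\psi(z)=z^{l_1}\exp\Big(-\frac{i\pi}4\mathcal B(z)\Big).$$
Then $|\mathcal B|\le1$ and $\psi(\lambda_j)=\lambda_j^{l_1}$. Since $|\arg\zeta_j|>\pi/4$, for $z<0$ we have
$$\mathcal B(z)=\prod_j\Big|\frac{\zeta-\zeta_j}{\zeta+\zeta_j}\Big|^2\ge\tan^{2q}(\pi/8)>6^{-q}.$$

The function $\arg\psi=l_1\arg z-\frac\pi4\operatorname{Re}\mathcal B$ is bounded and harmonic. Its boundary values lie in $[-\frac\pi4,\frac\pi4]$ for $z>0$, and in $[-\frac\pi4,\ \pi l_1-\frac\pi46^{-q}]$ for $z<0$. Hence $\sup|\arg\psi|<\pi/2$, and $\operatorname{Re}(e^{\pm i\varepsilon}\psi)>0$ for some small $\varepsilon>0$.

Put $A=\operatorname{diag}(\psi(\lambda_j))\,K$. Pick's theorem says that if $f$ is holomorphic with positive real part on the upper half-plane, then the matrix with entries $\big(f(\lambda_j)+\overline{f(\lambda_k)}\big)K_{jk}$ is positive semidefinite. So both matrices $e^{\pm i\varepsilon}A+e^{\mp i\varepsilon}A^*$ are positive semidefinite. A null vector of their sum would be annihilated by both, and hence by the invertible matrix $A$. Thus $A+A^*$ is positive definite.

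Now apply Lemma 3 to $d_-Ad_-$ and $d_+A^*d_+$, where $d_\pm$ are the positive diagonal matrices with $(d_\pm^2)_{jj}=e^{\pm l_2\phi_j}|\lambda_j|^{-l_1}$. This gives
$$\sum_S\det K_S\det K_{S^c}\,e^{il\theta(S)}\ne0 .$$
By (5), $g(l)\neq0$.

All the functions $g$ satisfy $g(0)=1$ and $|g(l)|\le e^{q\pi|\operatorname{Im}l|/2}$. By the theorems of Montel and Hurwitz, they form a normal family, and all their limits are zero-free in the strip. This gives a uniform positive lower bound on $[-\frac12,\frac12]$. ∎

The next proof uses the classical correspondence between solutions of Riccati equations and invariant neutral subspaces; see [LR].

**Proposition 5.** *Let $Q$ be positive definite and $\|E\|<1$. For $v\in U(q)$ put*
$$G(v)=(v+E)^*Q(v+E),\qquad\theta(v)=\operatorname{Im}\operatorname{tr}\log(1+Ev^*).$$
*Then for every continuous $\chi\ge0$ on the Hermitian matrices,*
$$\int\chi(G(v))\cos(l\theta(v))\,dv\ \ge\ c\int\chi(G(v))\,dv,$$
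*where $c=c_q$ in case (a) and $c=1-\|E\|^2$ in case (b).*

*Proof.* **The phase.** Put $T(v)=v^*Q(v+E)$. This matrix is similar to $Q(1+Ev^*)$. If $Q(1+Ev^*)e=\lambda e$ with $e\neq0$, then $e^*(1+Ev^*)e=\lambda\,e^*Q^{-1}e$. Hence every eigenvalue of $T(v)$ is nonzero and satisfies
$$|\arg\lambda|\le\arcsin\|E\|<\pi/2.\tag{6}$$
The sum of these arguments is $\theta(v)$. Indeed, the two agree modulo $2\pi$, and both vary continuously to $0$ as $E$ is scaled to $0$.

**Genericity.** Call $v$ *generic* if the eigenvalues of $T(v)$ and their conjugates are $2q$ distinct numbers. This is the nonvanishing of a real analytic function of $v$. For a dense set of $E$, the point $v=1$ is generic, and then almost every $v$ is generic. Both sides of the asserted inequality are continuous in $E$, so we may assume that almost every $v$ is generic.

**The fibres of $G$.** For a Hermitian matrix $G_0$ put
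$$\mathcal H=\begin{pmatrix}Q&QE\\-E^*Q&G_0-E^*QE\end{pmatrix}.$$
This matrix is selfadjoint for the indefinite form $\operatorname{diag}(1_q,-1_q)$. The $q$-dimensional neutral subspaces of that form are exactly the column spaces $\mathcal L_v$ of $\binom v1$ with $v\in U(q)$. Direct multiplication shows that $\mathcal L_v$ is $\mathcal H$-invariant if and only if $G(v)=G_0$, and that in this case
$$\mathcal H\binom v1=\binom v1T(v).$$
As $\mathcal L_v$ is its own orthogonal complement, the spectrum of $\mathcal H$ then consists of the eigenvalues of $T(v)$ and their conjugates.

Suppose the fibre $G^{-1}(G_0)$ contains a generic point. Then $\mathcal H$ has simple eigenvalues $\lambda_1,\bar\lambda_1,\dots,\lambda_q,\bar\lambda_q$ with $\arg\lambda_j\in(0,\pi/2)$. Two eigenvectors have nonzero indefinite product exactly when their eigenvalues are conjugate. So the invariant neutral $q$-dimensional subspaces are obtained by choosing one eigenvalue from each conjugate pair.

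The fibre therefore consists of $2^q$ generic points $v_S$, where $T(v_S)$ has eigenvalues $\lambda_j^S$. In particular $\theta(v_S)=\theta(S)$.

**The Jacobian.** In the direction $\dot v=ivh$, with $h$ Hermitian, we have $\dot G=i(T^*h-hT)$. At $v_S$, the complexification of this linear map has eigenvalues $i(\overline{\lambda_k^S}-\lambda_j^S)$. Its determinant thus has absolute value $J(S)$.

By the change of variables formula, the conditional expectation of $e^{il\theta}$ given $G(v)=G_0$ is $g(l)$. Lemma 4 and (6) finish the proof. ∎

To deduce (P), fix $w$ and take $Q=\cosh^2s$ and $E=\tanh s\;w\tanh t$. Then $D^*D=\cosh t\;G(v)\cosh t$, so $u$ is a continuous function of $G(v)$. Also $\|E\|\le\tanh s_1<1$. Integrating Proposition 5 over $w$ proves (P) in cases (a) and (b).

## 4. Proof of (P) in case (c)

**Theorem 6.** *Let $p>(1+1/\sqrt2)q$ be admissible. For all $s,t\in C_q$ and all continuous $\chi\ge0$,*
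$$\int\chi(u)\,\theta^2\,d\mathbb P\ \le\ \frac{q}{p-(1+1/\sqrt2)q}\int\chi(u)\,d\mathbb P .$$

Since $\cos l\theta\ge1-l^2\theta^2/2$, this gives (P) in case (c).

Fix $s,t$. For $0<r<1$ put
$$x=\tanh^2s,\qquad y=v\tanh^2t\;v^*,\qquad R=(1+rM)^{-1},\qquad L=MR=\frac{1-R}r,$$
$$F=\operatorname{tr}L,\qquad I_r=\operatorname{Im}F .$$
Then $\theta=\int_0^1I_r\,dr$. On the commutative algebra $\mathbb C[M]$ define the Hermitian form
$$\Lambda(X,X')=\operatorname{tr}(XxX'^*y)-\operatorname{tr}(XMM^*X'^*),$$
and write $\Lambda_r=\Lambda(R,R)$.

### 4.1. Vector fields tangent to the fibres of u

**Lemma 7.** *For $0<r<1$ there is a smooth real vector field $\xi_r$ in the variables $(v,w)$ with the following properties.*

1. *It annihilates every symmetric polynomial in $\cosh^2u_1,\dots,\cosh^2u_q$.*
2. *$\xi_r\theta=\Lambda_r$ and $\xi_rI_r=\operatorname{Re}\Lambda(NR^3,R)$.*
3. *For all admissible $p$ and all smooth $f$,*
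$$\int\xi_rf\,d\mathbb P=2\int f\,I_r\,\big(\alpha-r(1-r)\Lambda_r\big)\,d\mathbb P.\tag{7}$$

*Proof.* **Construction.** First let $p\ge q$ be an integer. Write $w=\iota^*U\iota$, where $U\in U(p)$ and $\iota=\binom{1_q}0$. Put
$$z_1=\iota\tanh s,\qquad z_2=U\iota\tanh t\;v^* .$$
Then $x=z_1^*z_1$, $y=z_2^*z_2$ and $M=z_1^*z_2$. Let
$$Z=z_2R,\qquad A=Z^*Z=R^*yR,\qquad\kappa=(1-r)/r,$$
and define Hermitian matrices of sizes $p$ and $q$ by
$$H=Zz_1^*+z_1Z^*+(1-r)z_1Az_1^*+\kappa ZZ^*,\qquad h=-\kappa A+r^{-1}(RR^*-1)-LL^* .$$

Let $\xi_r$ be the vector field $\dot U=iHU$, $\dot v=-ihv$ on $U(p)\times U(q)$. Along it,
$$\dot z_1=0,\qquad\dot z_2=iHz_2+iz_2h,\qquad\dot y=i[y,h].$$
The matrices $\iota^*z_j$ and $z_j^*U\iota$ are functions of $(v,w)$. Hence so is $\dot w=i\iota^*HU\iota$, and $\xi_r$ descends to a vector field in $(v,w)$ whose formula does not involve $p$. We use this field for all admissible $p$. Properties 1 and 2 are pointwise, and every contraction $w$ is a corner of a unitary matrix, so it suffices to check them for integer $p$.

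**Property 1.** The following identities are immediate from the definitions:
$$A(\kappa+N)=\frac{R^*y}r,\qquad\kappa L-\frac{NR}r=-\frac1r,\qquad ML+LL^*+\frac{LR^*-M}r=0.\tag{8}$$
Using $R^*y=A(1+rM)$, we get
$$-i\dot M=z_1^*Hz_2+Mh=xAN+ML+\kappa LR^*y+Mh.\tag{9}$$
Put $a=1-x$, $b=1-y$ and $h_1=h+r^{-1}$. Then (9) can be rewritten as
$$-i\dot N=-aAN-r^{-1}NRR^*b+Nh_1.\tag{10}$$
Indeed, the right side of (9) minus that of (10) equals
$$\Big[A(\kappa+N)+\Big(\kappa L-\frac{NR}r\Big)R^*y\Big]+\Big[ML+LL^*+\frac{LR^*-M}r\Big],$$
which vanishes by (8).

Let $W=Nb^{-1}N^*$. The derivative of $b^{-1}$ is $i[b^{-1},h_1]$, so (10) gives $\dot W=i(WAa-aAW)$. Therefore
$$\xi_r(a^{-1}W)=i\,[a^{-1}W,\ Aa].$$
Since $a^{-1}W$ is similar to $a^{-1/2}Wa^{-1/2}=DD^*$, Property 1 follows.

**Property 2.** Let $X\in\mathbb C[M]$. Multiply (9) by $X$ and take traces. The two terms containing $\kappa$ cancel by cyclicity. The last identity in (8) then gives
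$$-i\operatorname{tr}(X\dot M)=\operatorname{tr}\big(NX(xA-LL^*)\big)=\Lambda(NXR,R).$$
Now use $\xi_r\operatorname{tr}\log N=\operatorname{tr}(N^{-1}\dot M)$ and $\xi_rF=\operatorname{tr}(R^2\dot M)$.

**Property 3 for integer $p$.** For Hermitian $e$ of size $p$, respectively $q$, let $\partial_e$ and $\partial'_e$ be the fields $\dot U=ieU$, respectively $\dot v=-iev$. They preserve Haar measure. We have $\partial_ez_2=iez_2$ and $\partial_e'z_2=iz_2e$, and hence
$$\partial_eZ=i(1-rZz_1^*)eZ,\qquad\partial'_eZ=iZeR,\qquad\partial'_eL=iLeR,\qquad\partial_e'R=-irLeR .$$

Put $\mathrm dX=\sum_e\operatorname{tr}(e\,\partial_eX)$ and $\mathrm d'X=\sum_e\operatorname{tr}(e\,\partial'_eX)$, summing over orthonormal bases of Hermitian matrices. Then $\operatorname{div}\xi_r=\mathrm dH+\mathrm d'h$. We use
$$\sum_e\operatorname{tr}(eXeX')=\operatorname{tr}X\operatorname{tr}X',\qquad\operatorname{tr}(Zz_1^*)=F,\qquad\operatorname{tr}R=q-rF .$$
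These give
$$\begin{aligned}
\mathrm d(Zz_1^*+z_1Z^*)&=2\operatorname{Re}\big[i(p-rF)F\big]&&=2I_r(2r\operatorname{Re}F-p),\\
\mathrm d(z_1Az_1^*)&=2\operatorname{Re}\big[i(\bar F-r\operatorname{tr}(xA))F\big]&&=2rI_r\operatorname{tr}(xA),\\
\mathrm d(ZZ^*)&=2\operatorname{Re}\big[i(p-rF)\operatorname{tr}A\big]&&=2rI_r\operatorname{tr}A,\\
\mathrm d'A&=2\operatorname{Re}\big[i(q-rF)\operatorname{tr}A\big]&&=2rI_r\operatorname{tr}A,\\
\mathrm d'(RR^*)&=2\operatorname{Re}\big[-irF\|R\|_2^2\big]&&=2rI_r\|R\|_2^2,\\
\mathrm d'(LL^*)&=2\operatorname{Re}\big[iF(\bar F-r\|L\|_2^2)\big]&&=2rI_r\|L\|_2^2 .
\end{aligned}$$
Add these with the coefficients occurring in $H$ and $h$. Since $\|R\|_2^2=q-2r\operatorname{Re}F+r^2\|L\|_2^2$ and $\Lambda_r=\operatorname{tr}(xA)-\|L\|_2^2$, we obtain
$$\operatorname{div}\xi_r=-2I_r\big(\alpha-r(1-r)\Lambda_r\big).$$
Integration by parts on $U(p)\times U(q)$ gives (7).

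**Property 3 for all admissible $p$.** Let $f=|\det(1+rM)|^4f_0$, where $f_0$ is a polynomial in the entries of $v,\bar v,w,\bar w$. Then both integrands in (7) are polynomials. By (M), both sides of (7) are rational in $p$. They agree at all integers $p\ge q$, hence at all admissible $p$. Since $\det(1+rM)$ does not vanish on the compact domain of integration, such $f$ approximate every smooth function there in the $C^1$ norm. ∎

### 4.2. Bounds that are uniform in s and t

**Lemma 8.** *Put $\Pi_r=\|R\|_2^2-\|L\|_2^2$. Then*
$$|\Lambda_r|\le\Pi_r,\qquad|\xi_rI_r|\le\frac{\Pi_r}{2\sqrt r\,(1-r)},\qquad r(1-r)\Pi_r\le\frac q2,\qquad\int_0^1\Pi_r\,dr\le2q .$$

*Proof.* For $X\in\mathbb C[M]$ put $\Pi(X)=\operatorname{tr}\big(X(1-MM^*)X^*\big)\ge0$. Then $\Pi(R)=\Pi_r$ and $\Pi(X'X)\le\|X'\|^2\,\Pi(X)$.

We have $MM^*\le x\le1$ and $M^*M\le y\le1$. Hence
$$\|MXM\|_2^2\le\operatorname{tr}(XxX^*y)\le\|X\|_2^2 .$$
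Subtracting $\|XM\|_2^2=\|MX\|_2^2$ gives
$$-\Pi(X)\le-\Pi(MX)\le\Lambda(X,X)\le\Pi(X).$$
This proves the first bound. Since $\Lambda$ is Hermitian, it also gives $|\Lambda(X,X')|^2\le\Pi(X)\Pi(X')$. By Lemma 7(2), therefore, $|\xi_rI_r|\le\|NR^2\|\,\Pi_r$.

For $|m|=1$ we have
$$|1+rm|^2=(1-r)^2+r|1+m|^2\ge2\sqrt r\,(1-r)\,|1+m| .$$
Von Neumann's inequality for the contraction $M$ now yields $\|NR^2\|\le\big(2\sqrt r(1-r)\big)^{-1}$. This proves the second bound.

Finally, triangularize $M$ by a unitary matrix, and let $m_1,\dots,m_q$ be its eigenvalues. The off-diagonal entries of $R$ are $-r$ times those of $L$. Hence
$$\Pi_r\le\sum_j\frac{1-|m_j|^2}{|1+rm_j|^2}.$$
Each summand is at most $(1-r^2)^{-1}$, because $|1+rm|^2-(1-r^2)(1-|m|^2)=|r+m|^2$. Its integral over $r$ is at most
$$\int_0^1\frac{1-|m_j|^2}{(1-r|m_j|)^2}\,dr=1+|m_j|\le2 .$$
The last two bounds follow. ∎

### 4.3. Proof of Theorem 6

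By uniform approximation, we may assume that $\chi$ is a symmetric polynomial in the $\cosh^2u_j$ which is strictly positive on the domain of integration. Write
$$\langle f\rangle=\frac{\int f\,\chi(u)\,d\mathbb P}{\int\chi(u)\,d\mathbb P},\qquad\sigma=\langle\theta^2\rangle^{1/2},\qquad\omega=\frac\alpha q>\frac1{\sqrt2}.$$
By parts 1 and 3 of Lemma 7,
$$\langle\xi_rf\rangle=2\big\langle f\,I_r\,(\alpha-r(1-r)\Lambda_r)\big\rangle.\tag{11}$$

First take $f=I_r$. Lemma 8 gives
$$(2\alpha-q)\langle I_r^2\rangle\le\frac{\langle\Pi_r\rangle}{2\sqrt r\,(1-r)} .$$
Integrating over $r$, we find
$$\Big\langle\int_0^1\sqrt r\,(1-r)\,I_r^2\,dr\Big\rangle\le\frac q{2\alpha-q}=\frac1{2\omega-1}.\tag{12}$$

Next take $f=\theta$ in (11) and integrate over $r$. Since $\int_0^1I_r\,dr=\theta$ and $\xi_r\theta=\Lambda_r$, Lemma 8 gives
$$\alpha\sigma^2\le q+\langle|\theta|\,V\rangle,\qquad V:=\int_0^1r(1-r)\,\Pi_r\,|I_r|\,dr .$$
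By the Cauchy–Schwarz inequality and Lemma 8,
$$V^2\le\int_0^1r^{3/2}(1-r)\Pi_r^2\,dr\cdot\int_0^1\sqrt r\,(1-r)I_r^2\,dr\le q^2\int_0^1\sqrt r\,(1-r)I_r^2\,dr .$$
Together with (12), this yields
$$\omega\sigma^2\le1+\frac{\sigma}{\sqrt{2\omega-1}} .$$
If $\sigma^2>(\omega-1/\sqrt2)^{-1}$, then division by $\sigma^2$ would give
$$\omega\le\sigma^{-2}+\frac{\sigma^{-1}}{\sqrt{2\omega-1}}<\Big(\omega-\frac1{\sqrt2}\Big)+\frac1{\sqrt2},$$
which is absurd. Hence $\sigma^2\le(\omega-1/\sqrt2)^{-1}$, which is the assertion. ∎

## 5. The necessary condition

Suppose that $\gamma:=|l|-\alpha-1>0$. For $\nu>0$, the Gauss connection formula gives
$$\lim_{\tau\to\infty}e^{(\rho-\nu)\tau}f_\nu(\sinh^2\tau)=\mathbf c(\nu):=\frac{2^{\rho-\nu}\,\Gamma(\alpha+1)\,\Gamma(\nu)}{\Gamma\big(\frac{\nu+\alpha+1+|l|}2\big)\,\Gamma\big(\frac{\nu-\gamma}2\big)} .$$
Choose
$$\nu_1>\dots>\nu_{q-1}>\gamma>\nu_q>\max(0,\gamma-2).$$
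Then $\mathbf c(\nu_q)<0$, while $\mathbf c(\nu_j)>0$ for $j<q$.

When $t_q$ and all the gaps $t_j-t_{j+1}$ are large, the diagonal term dominates the determinant in (2). So there is $\tau_0$ such that $\varphi_\nu<0$ on
$$\Omega=\{t\in C_q:\ t_q\ge\tau_0,\ \ t_j-t_{j+1}\ge\tau_0\text{ for all }j<q\}.$$

Fix $s\in\Omega$. In the factorization $D=(\cosh s\;Nv)\cosh t$, the first factor and its inverse are bounded in terms of $s$ alone, because $\|M\|\le\tanh s_1$. Hence the ratios $\cosh u_j/\cosh t_j$ are bounded above and below by positive constants depending only on $s$. We can therefore choose $t\in\Omega$ so deep in the chamber that $\operatorname{supp}\mu^l_{s,t}\subset\Omega$. Then
$$\int\varphi_\nu\,d\mu^l_{s,t}=\varphi_\nu(s)\varphi_\nu(t)>0,$$
although $\varphi_\nu<0$ on the support. So $\mu^l_{s,t}$ is not positive. By uniqueness, no positive measure satisfies (1) for this pair $s,t$. This completes the proof of Theorem 1. ∎

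## References

[BB] J. Borcea, P. Brändén, *Applications of stable polynomials to mixed determinants: Johnson's conjectures, unimodality, and symmetrized Fischer products*, Duke Math. J. 143 (2008), 205–223.

[LR] P. Lancaster, L. Rodman, *Algebraic Riccati Equations*, Oxford University Press, 1995.

[MS] C. McSwiggen, S. Sahi, *The Opdam–Cherednik kernel is the Laplace transform of a positive measure*, arXiv:2606.15185.

[NP] E. K. Narayanan, A. Pasquale, *Hypergeometric functions of type BC and standard multiplicities*, arXiv:2008.00337.

[R1] M. Rösler, *Bessel convolutions on matrix cones*, Compos. Math. 143 (2007); arXiv:math/0512474.

[R2] M. Rösler, *Positive convolution structure for a class of Heckman–Opdam hypergeometric functions of type BC*, J. Funct. Anal. 258 (2010); arXiv:0907.2447.

[RV] M. Rösler, M. Voit, *A multivariate version of the disk convolution*, arXiv:1504.03868.

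[S] N. Shimeno, *A formula for the hypergeometric function of type $BC_n$*, Pacific J. Math. 236 (2008); arXiv:0706.3555.

[V] M. Voit, *Product formulas for a two-parameter family of Heckman–Opdam hypergeometric functions of type BC*, J. Lie Theory 25 (2015); arXiv:1310.3075.
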